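\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\supp}{supp}

\title[Failure of the linear Coulomb gap law]{Failure of the linear Coulomb gap law for encapsulated two-dimensional arrays}
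\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of Efros and Shklovskii predicts that the one-particle density of states of a disordered two-dimensional insulator with Coulomb interactions vanishes linearly at the Fermi level, whatever its microscopic structure. We prove that this law is not universal. For the exact ground state of a planar array of small grains with random offset charges, encapsulated in a thick enough dielectric layer of permittivity $\kappa$, the integrated density of states is $O(E^{c\kappa})$ in the thermodynamic limit, with $c>0$ an absolute constant. The exponent is thus arbitrarily large, although the interaction is Coulombic at long distances. If the array lies between electrodes a distance $L$ apart, the density of states at the Fermi level, expected to be of order $1/L$, can decay faster than any prescribed power of $L$.
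\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a disordered insulator the electrons are localized, and their mutual repulsion keeps its long range. Pollak~\cite{Pol70} observed that this depletes the one-particle density of states $g(E)$ near the Fermi level $E=0$. The depletion, known as the \emph{Coulomb gap}, is a basic ingredient in the theory of doped semiconductors, amorphous films, granular metals and nanocrystal arrays. It is measured directly in tunneling experiments~\cite{ML95,BDA00}. We refer to~\cite{Shk24} for the history of the subject.

\medskip

The quantitative theory goes back to Efros and Shklovskii~\cite{ES75}. The ground state must be stable under the transfer of one electron, so an empty and an occupied site with energies of order $E$ are at a distance at least of order $1/|E|$. This suggests the bound $g(E)\lesssim|E|^{d-1}$ in dimension $d$. Assuming that the bound is saturated, and solving a self-consistent equation~\cite{Efr76}, one finds in two dimensions the \emph{linear law}
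\begin{equation}\label{eq:ES}
 g(E)\sim\frac{2}{\pi}\,\frac{|E|}{A^2}\qquad(E\to0),
\end{equation}
where $A/r$ is the interaction at long distances. This law is regarded as universal: neither the disorder nor the interaction at short distances appears in it. It is used in particular for arrays of metallic grains with random offset charges~\cite{ZS04,CSS12}. When a gate screens the interaction at a distance $L$, the same reasoning predicts that $g(0)$ is of order $1/L$~\cite{AS94}.

\medskip

Whether the exact ground state saturates the Efros--Shklovskii bound has been debated ever since, because it must also be stable under all many-electron moves. Efros~\cite{Efr76} and Baranovskii, Shklovskii and Efros~\cite{BSE80} pointed out that an added electron polarizes the compact electron--hole pairs of low energy around it. They argued that in three dimensions this makes $g$ exponentially small; see also~\cite{ESS11}. In two dimensions, the same count of pairs only grows logarithmically, and~\eqref{eq:ES} has remained the standard prediction. Mean-field theory supports saturation~\cite{MP07}, whereas the simulations of M\"obius, Richter and Drittler~\cite{MRD92} gave an exponent close to $1.2$ in the plane. The question is reviewed in~\cite[Section III]{MW15}. All these arguments are heuristic or numerical, and we know of no rigorous result showing that the exponent can exceed $1$ in a two-dimensional Coulomb system.

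\medskip

In this article, we prove that the linear law fails for the standard offset-charge model in a suitable dielectric environment. The grains form a single layer in the middle of a slab of permittivity $\kappa$, surrounded by vacuum, with or without distant electrodes. Our main result, Theorem~\ref{th:main}, implies that in the thermodynamic limit
\begin{equation}\label{eq:intro}
 g(E)\le C\left(|E|+L^{-2}\right)^{c_0\kappa-1}
\end{equation}
for small $|E|$, provided that the grains are small enough and the slab is thick enough. Here $c_0>0$ is an absolute constant, $C$ is independent of $E$ and $L$, and $L=\infty$ is allowed. For large $\kappa$, this contradicts both~\eqref{eq:ES} and the prediction for gated samples. It also shows that no other universal power law can replace~\eqref{eq:ES}. The exponent does not deteriorate when the charging energy tends to infinity, which is the strong-disorder limit of the model. The result is a counterexample to universality; it does not determine the exponent in a homogeneous medium.

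\medskip

The starting point is the treatment of encapsulated electrostatics by Canc\`es, Gontier and Perrin-Roussel~\cite{CGP26}. In their study of Kohn--Sham models, they use the fact that electrodes and a layered dielectric turn the Coulomb kernel into a superposition of two-dimensional Yukawa kernels. In the plane of the sample, the weights of this superposition are nonnegative. We use this to control the field of a charge and the capacity of a region, at every length scale, by one explicit function. The encapsulation can then be chosen so that the interaction is weak at the scales where low-energy pairs are formed, and $\kappa$ times stronger at the scales where they feel an added electron.

\medskip

The physical mechanism is the one of~\cite{Efr76,BSE80}. Two steps in it need a proof: low-energy pairs must be shown to exist in the exact ground state, and their constraints must be combined although they are not independent. For both we rely on classical facts of convex geometry, namely the symmetry of the facets of a Voronoi cell~\cite{Gru07} and the Brunn--Minkowski inequality~\cite{Gar02}.

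\medskip

The model is described in Section~\ref{sec:model}, and the electrostatic estimates are collected in Section~\ref{sec:electro}. In Section~\ref{sec:soft} we prove a lower bound on the density of zero-energy electron--hole pairs. The main theorem is stated and proved in Section~\ref{sec:dos}.

\section{Description of the physical system}\label{sec:model}

\subsection{Encapsulated arrays}

The electrodes are the two faces of the slab $\R^2\times(-L/2,L/2)$, whose points are denoted by $(x,z)$. The permittivity is
\[
 \epsilon(z)=\kappa\quad\text{if }|z|<h,\qquad \epsilon(z)=1\quad\text{otherwise}.
\]
Let $\cG\ge0$ be the decaying solution of $-\operatorname{div}(\epsilon\nabla\cG)=4\pi\delta_0$ which vanishes on the electrodes. We choose the unit of energy so that two electrons in the plane $z=0$ interact through
\[
 G(x):=\kappa\,\cG(x,0).
\]
This function is radial, and we also write $G(r)$ with $r=|x|$. It increases with $L$ by the maximum principle, and the case $L=\infty$ (no electrodes) is obtained as the limit. In these units, $G$ behaves like $1/r$ at short distances. For $L=\infty$, it has the Coulomb tail $\kappa/r$ beyond the length
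\[
 r_0:=\kappa h,
\]
as is well known~\cite{Kel79}; see also~\eqref{eq:explicit} below. Thus $A=\kappa$ in~\eqref{eq:ES}.

\medskip

The grains occupy a finite set $\Lambda\subset\Z^2$. Their interaction matrix is
\begin{equation}\label{eq:v}
 v_{ij}:=G(i-j)\quad(i\ne j),\qquad v_{ii}:=U+G(1).
\end{equation}
The charging energy $U$ is of the order of the inverse radius of a grain. We assume throughout that
\begin{equation}\label{eq:H}
 \boxed{\ \kappa\ge1,\qquad U\ge U_0,\qquad h\ge U(1+\log\kappa)^2,\qquad 4h\le L\le\infty,\ }
\end{equation}
where $U_0$ is a large absolute constant. From now on, $c$ and $C$ denote positive absolute constants, which may change from line to line. In particular, they do not depend on $\kappa,U,h,L$ or $\Lambda$.

\subsection{Ground states and density of states}

Grain $i$ carries $n_i\in\Z$ excess electrons and a random offset charge $q_i$. The $q_i$ are independent and uniform on $[0,1]$. The energy of a configuration $n\in\Z^\Lambda$ is
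\[
 H_q(n):=\tfrac12\langle n-q,v(n-q)\rangle .
\]
The matrix $v$ is positive definite by Lemma~\ref{lem:cap} below. Hence $H_q$ has a minimizer $n(q)$, which is almost surely unique. A chemical potential or a gate voltage only translates $q$, and does not change its law modulo $\Z^\Lambda$, so we omit them.

\medskip

Let $V:=v(n(q)-q)\in\R^\Lambda$ be the potential in the ground state. The energy of an \emph{excitation} $\nu\in\Z^\Lambda$ is
\begin{equation}\label{eq:Enu}
 E_\nu=E_\nu(V):=H_q(n(q)+\nu)-H_q(n(q))=\langle V,\nu\rangle+\tfrac12\langle\nu,v\nu\rangle .
\end{equation}
We use the last expression to define $E_\nu(V)$ for all $V\in\R^\Lambda$. Note that
\begin{equation}\label{eq:add}
 E_{\nu+\nu'}=E_\nu+E_{\nu'}+\langle\nu,v\nu'\rangle .
\end{equation}
Let $(e_i)$ be the canonical basis of $\R^\Lambda$. Then $E_{e_i}$ and $E_{-e_i}$ are the energies needed to add or remove one electron at $i$, all other charges being fixed. By Lemma~\ref{lem:voronoi} below, they have the same law, with a density $g_i$. The \textbf{one-particle density of states} at site $i$ is the function $E\mapsto g_i(|E|)$.

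\section{Electrostatics of the encapsulated layer}\label{sec:electro}

In this section and the next one we take $L<\infty$. All bounds are uniform in $L$.

\subsection{Superposition of Yukawa potentials}

Let $m_n^2>0$ be the Dirichlet eigenvalues of $-\epsilon^{-1}\partial_z\epsilon\partial_z$ on $(-L/2,L/2)$, and let $u_n$ be real eigenfunctions, orthonormal in $L^2(\epsilon\,\rd z)$. The expansion of the Green's function in~\cite[Section 3.3]{CGP26}, evaluated in the plane $z=0$, reads
\begin{equation}\label{eq:Yukawa}
 G(x)=\sum_{n\ge1}\gamma_n K_0(m_n|x|),\qquad \gamma_n:=2\kappa\,u_n(0)^2\ge0,
\end{equation}
where $K_0$ is the modified Bessel function. In particular, $G(r)$ is decreasing and decays exponentially. The Fourier transform $\widehat G(k)=\int_{\R^2}G(x)\re^{-\mathrm{i}k\cdot x}\rd x$ is radial as well. For $k,s>0$ we set
\[
 \theta(k):=\frac{k^2\widehat G(k)}{2\pi}=\sum_n\frac{\gamma_nk^2}{k^2+m_n^2},\qquad
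 \omega(s):=\sum_n\gamma_n\re^{-m_n^2s^2}.
\]
Since $\gamma_n\ge0$, the function $\theta$ is nondecreasing, while $\theta(k)/k^2$ and $\omega$ are nonincreasing. The inequality $\re^{-u}\le(1+u)^{-1}$ gives $\omega(s)\le\theta(1/s)$. From the formula $K_0(mr)=\int_0^\infty\re^{-m^2s^2-r^2/4s^2}\,\rd s/s$ and an elementary integration, we get
\begin{equation}\label{eq:Gauss}
 G(x)=\int_0^\infty\re^{-|x|^2/4s^2}\,\omega(s)\,\frac{\rd s}{s},\qquad
 \theta(k)=\int_0^\infty2k^2s\,\re^{-k^2s^2}\,\omega(s)\,\rd s .
\end{equation}

The function $\theta$ is explicit. The Fourier transform of $\cG$ in $x$ solves $-(\epsilon u')'+\epsilon k^2u=4\pi\delta_0$ with $u(\pm L/2)=0$. Matching $u$ and $\epsilon u'$ at $z=\pm h$ yields
\begin{equation}\label{eq:explicit}
 \theta(k)=k\,\frac{\kappa\alpha_2+\alpha_1}{1+\kappa\alpha_1\alpha_2},\qquad
 \alpha_1:=\tanh(kh),\quad\alpha_2:=\tanh\big(k(L/2-h)\big).
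\end{equation}

\begin{lemma}\label{lem:theta}
For all $k>0$, we have $\theta(k)\le\min\{\kappa k,\,k+1/h\}$. Moreover,
\begin{gather}
 \theta(k)\ge\tfrac38\kappa k\qquad\text{if }\ 4/L\le k\le1/r_0,\label{eq:thetalow}\\
 \sum_{j\ge0}\theta\Big(\frac1{2^jU}\Big)^{1/2}\le\frac{C}{\sqrt U},\label{eq:thetasum}\\
 \int_\rho^\infty\theta(1/s)\,\frac{\rd s}{s}\le\frac C\rho\qquad\text{if }\ 0<\rho\le U.\label{eq:thetaint}
\end{gather}
\end{lemma}

\begin{proof}
The fraction in~\eqref{eq:explicit} increases with $\alpha_2$. It is therefore at most $(\kappa+\alpha_1)/(1+\kappa\alpha_1)\le\min\{\kappa,1/\alpha_1\}$, and the first claim follows from $\coth y\le1+1/y$. In the range of~\eqref{eq:thetalow}, we have $\alpha_2\ge\tanh1\ge3/4$ and $\kappa\alpha_1\le kr_0\le1$, which gives the lower bound.

For~\eqref{eq:thetasum}, we write $s=2^jU$ and bound $\theta(1/s)$ by $2/s$ if $s\le h$, by $2/h$ if $h<s\le r_0$, and by $\kappa/s$ if $s>r_0$. The three ranges contribute at most $CU^{-1/2}$, $Ch^{-1/2}(1+\log\kappa)$ and $Ch^{-1/2}$. We conclude with~\eqref{eq:H}. Finally, the part $s\le U$ of the integral in~\eqref{eq:thetaint} is at most $2/\rho$, and the rest is at most $\sum_j\theta(2^{-j}/U)\le C/U$.
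\end{proof}

\subsection{Pointwise bounds on the interaction}

\begin{lemma}\label{lem:G}
The following bounds hold:
\begin{align}
 |\nabla^jG(x)|&\le C|x|^{-j}\,\theta(1/|x|) &&\text{for }x\ne0,\ j=1,2,\label{eq:grad}\\
 \frac1{2r}\le G(r)&\le\frac Cr &&\text{for }0<r\le U/2,\label{eq:short}\\
 -G'(r)&\ge\frac{\kappa}{100\,r^2} &&\text{for }r_0\le r\le L/64.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
With $r=|x|$, formula~\eqref{eq:Gauss} gives
\[
 |\nabla^jG(x)|\le C\int_0^\infty s^{-j}\re^{-r^2/8s^2}\omega(s)\,\frac{\rd s}s .
\]
For $s\le r$ we have $s^{-j}\re^{-r^2/8s^2}\le Cr^{-j}(s/r)^2\re^{-s^2/r^2}$, and we use the second formula in~\eqref{eq:Gauss}. For $s\ge r$ we use $\omega(s)\le\theta(1/r)$. This proves~\eqref{eq:grad}.

Integrating~\eqref{eq:grad} from $r$ to infinity and using~\eqref{eq:thetaint} gives the upper bound in~\eqref{eq:short}. The function $X\mapsto\kappa\cG(X)-1/|X|$ is harmonic in the ball $\{|X|<h\}\subset\R^3$, and is at least $-1/h$ on its boundary. Hence $G(r)\ge1/r-1/h$ for $r<h$, which gives the lower bound.

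Let now $r_0\le r\le L/64$ and $k=1/(16r)$. We split the second integral in~\eqref{eq:Gauss} at $s=r$. Using $\omega(s)\le\kappa/s$ for $s\le r$ and $\omega(s)\le\omega(r)$ for $s\ge r$, we find $\theta(k)\le2\kappa k^2r+\omega(r)$. By~\eqref{eq:thetalow},
\[
 \omega(r)\ge\frac{3\kappa}{128\,r}-\frac{\kappa}{128\,r}=\frac{\kappa}{64\,r}.
\]
Since $\omega$ is nonincreasing, we conclude that
\[
 -G'(r)\ge\omega(r)\int_0^r\frac{r}{2s^3}\,\re^{-r^2/4s^2}\rd s=\re^{-1/4}\,\frac{\omega(r)}{r}\ge\frac\kappa{100\,r^2}.\qedhere
\]
\end{proof}

For $1\le\rho\le U$, we write $G=G_{<\rho}+G_{>\rho}$, where the two terms come from $s<\rho$ and $s>\rho$ in~\eqref{eq:Gauss}. We have $\sum_{x\in\Z^2\setminus\{0\}}\re^{-|x|^2/4s^2}\le Cs^2$ for all $s>0$, and $\omega(s)\le2/s$ for $s\le U$. Together with~\eqref{eq:thetaint}, this gives
\begin{equation}\label{eq:split}
 \sum_{x\in\Z^2\setminus\{0\}}G_{<\rho}(x)\le C\rho,\qquad G_{>\rho}(0)\le\frac C\rho .
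\end{equation}

\subsection{Capacities}

The \textbf{capacity} of an external potential $f\in\R^\Lambda$ is
\begin{equation}\label{eq:capdef}
 \capa(f):=\langle f,v^{-1}f\rangle=\sup_{y\in\R^\Lambda}\big\{2\langle f,y\rangle-\langle y,vy\rangle\big\}.
\end{equation}
If $f$ is defined on a larger set, $\capa(f)$ refers to its restriction to $\Lambda$. We denote by $\nabla_{\rm d}$ the discrete gradient on $\Z^2$.

\begin{lemma}\label{lem:cap}
If $U_0$ is large enough, then $v\ge U/2$ for every finite $\Lambda$. In addition,
\begin{equation}\label{eq:cap1}
 \capa\big(G_{>\rho}(\cdot-a)\big)\le C/\rho\qquad\text{for all }a\in\Z^2,\ 1\le\rho\le U,
\end{equation}
and for all finitely supported $f:\Z^2\to\R$ and all $s>0$,
\begin{equation}\label{eq:cap2}
 \capa(f)\le C\,\frac{\|f\|_2^2+s^2\|\nabla_{\rm d}f\|_2^2}{s^2\,\theta(1/s)} .
\end{equation}
\end{lemma}

\begin{proof}
We view $v$ and $G_{>\rho}$ as convolution operators on $\ell^2(\Z^2)$. By~\eqref{eq:split}, the diagonal entries of $v-G_{>1}$ are at least $U-C$, and the absolute values of the other entries of a row sum to at most $C$. Gaussians are positive definite, so $G_{>1}\ge G_{>\rho}\ge0$ as operators. Therefore
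\begin{equation}\label{eq:oplow}
 v\ge U-C+G_{>1}\ge U/2+G_{>\rho}.
\end{equation}
The supremum in~\eqref{eq:capdef} increases if $y$ ranges over $\ell^2(\Z^2)$. Using $v\ge G_{>\rho}$, we bound the left side of~\eqref{eq:cap1} by
\[
 \sup_y\big\{2\langle e_a,G_{>\rho}y\rangle-\langle y,G_{>\rho}y\rangle\big\}=G_{>\rho}(0)\le C/\rho .
\]

By Poisson summation, the symbol of the operator $G_{>1}$ at $k\in[-\pi,\pi]^2$ is at least $\widehat{G_{>1}}(k)$. Moreover, $\widehat{G_{<1}}(k)\le\int_0^14\pi s\,\omega(s)\,\rd s\le8\pi$. By the first inequality in~\eqref{eq:oplow}, the symbol of $v$ is thus at least $\widehat G(k)$, if $U_0$ is large. The two monotonicity properties of $\theta$ imply
\[
 \frac1{\widehat G(k)}\le\frac{1+s^2|k|^2}{2\pi s^2\,\theta(1/s)},
\]
and~\eqref{eq:cap2} follows from Parseval's identity.
\end{proof}

\section{Zero-energy excitations of the ground state}\label{sec:soft}

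\subsection{The law of the potential}

We introduce the set of stable potentials and its faces,
\[
 \cV:=\big\{V\in\R^\Lambda:\ E_\nu(V)\ge0\ \text{ for all }\nu\in\Z^\Lambda\big\},\qquad F_\nu:=\cV\cap\{E_\nu=0\}\quad(\nu\ne0).
\]
The set $\cV$ is the Voronoi cell of the lattice $v\Z^\Lambda$ for the norm $\|y\|_*^2:=\langle y,v^{-1}y\rangle$. It is a convex polytope, symmetric about $0$, whose translates by this lattice tile $\R^\Lambda$. In particular, its volume is $|\cV|=\det v$. Denoting by $|F_\nu|$ the hypersurface measure of $F_\nu$ and by $|\nu|$ the Euclidean norm, we set
\[
 \sigma_\nu:=\frac{|F_\nu|}{|\nu|\,|\cV|}.
\]
This number is nonzero exactly when $F_\nu$ is a facet. Different $\nu$ define different hyperplanes, since $-v\nu/2$ is the point of $\{E_\nu=0\}$ of smallest norm $\|\cdot\|_*$. The next lemma identifies $\sigma_\nu$ with the density of the excitation $\nu$ at zero energy.

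\begin{lemma}\label{lem:voronoi}
The potential $V$ is uniformly distributed on $\cV$, and $\PP(E_\nu\le u)=\sigma_\nu u+o(u)$ as $u\to0^+$, for each $\nu\ne0$. For all $f\in\R^\Lambda$, we have the sum rule
\begin{equation}\label{eq:sumrule}
 \sum_{\nu\ne0}\sigma_\nu\langle f,\nu\rangle^2=2\capa(f).
\end{equation}
Finally, $E_{e_i}$ and $E_{-e_i}$ have the same density $g_i$, which is nondecreasing on $[0,v_{ii}/2]$.
\end{lemma}

\begin{proof}
The potential $V$ is the representative in $\cV$ of $-vq$ modulo $v\Z^\Lambda$, so it is uniform on $\cV$. The expansion of $\PP(E_\nu\le u)$ follows, as $E_\nu$ is affine with gradient $\nu$.

A direct computation gives $E_{\nu'}(-V-v\nu)=E_{\nu-\nu'}(V)-E_\nu(V)$. Hence each facet $F_\nu$ is symmetric about $-v\nu/2$, which is therefore its centroid. Its outer normal is $-\nu/|\nu|$. The vector field $V\mapsto\langle v^{-1}f,V\rangle f$ has divergence $\capa(f)$, so the divergence theorem gives
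\[
 |\cV|\capa(f)=\sum_{\nu\ne0}|F_\nu|\,\Big\langle v^{-1}f,-\frac{v\nu}2\Big\rangle\Big\langle f,-\frac\nu{|\nu|}\Big\rangle=\frac{|\cV|}2\sum_{\nu\ne0}\sigma_\nu\langle f,\nu\rangle^2 .
\]

By the Brunn--Minkowski inequality, the coordinate $V_i$ has a log-concave density, which is even. The last claim follows, since $E_{\pm e_i}=v_{ii}/2\pm V_i$.
\end{proof}

\subsection{Response to an external potential}

If an external potential $f\in\R^\Lambda$ is switched on, the system gains the \textbf{relaxation energy}
\[
 \cR(f):=\max_{\nu\in\Z^\Lambda}\big\{-\langle f,\nu\rangle-E_\nu\big\}
\]
by rearranging its charges. This random function of $f$ is convex and nonnegative, and $\cR(0)=0$. We also introduce the deterministic seminorm
\[
 \Pi(f):=\sum_{\nu\ne0}\sigma_\nu|\langle f,\nu\rangle| .
\]

\begin{lemma}\label{lem:norelax}
For all $f\in\R^\Lambda$, we have $\PP(\cR(f)>0)\le\Pi(f)$, and
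\begin{equation}\label{eq:Pi}
 \Pi(f)\le\frac4U\,\|f\|_1,\qquad \Pi(f)^2\le\frac8U\,\#(\supp f)\,\capa(f).
\end{equation}
\end{lemma}

\begin{proof}
If $\cR(f)>0$, then $V+f\notin\cV$, so the segment from $V$ to $V+f$ meets a facet $F_\nu$. Thus $V$ belongs to $F_\nu-[0,1]f$, a set of volume $|\cV|\,\sigma_\nu|\langle f,\nu\rangle|$. Summing over $\nu$ gives the first claim.

Applying~\eqref{eq:sumrule} to $e_j$ and using $v\ge U/2$, we get $\sum_\nu\sigma_\nu\nu_j^2\le4/U$. Since $\nu_j$ is an integer, $|\nu_j|\le\nu_j^2$, and the first bound in~\eqref{eq:Pi} follows. For the same reason, the sum of $\sigma_\nu$ over all $\nu$ which do not vanish identically on $\supp f$ is at most $4\,\#(\supp f)/U$. The second bound now follows from the Cauchy--Schwarz inequality and~\eqref{eq:sumrule}.
\end{proof}

The potential of a single charge is too extended for Lemma~\ref{lem:norelax} to be useful. In that case we only bound the size of the relaxation energy.

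\begin{lemma}\label{lem:maximal}
For all $f\in\R^\Lambda$ and $M>0$,
\[
 \PP\big(\cR(sf)>Ms^2\ \text{ for some }s\in\R\big)\le C\,\frac{\capa(f)}M .
\]
\end{lemma}

\begin{proof}
Set $\psi(u):=\cR(uf)$. We have
\[
 E_\nu+u\langle f,\nu\rangle=\tfrac12\|V+uf+v\nu\|_*^2-\tfrac12\|V+uf\|_*^2 .
\]
For fixed $u$, the maximum defining $\psi(u)$ is therefore attained at the almost surely unique $\nu^u$ such that $V^u:=V+uf+v\nu^u\in\cV$. Since $\cV$ is a fundamental domain, $V^u$ is again uniform on $\cV$. As $\EE V=0$, we obtain
\begin{equation}\label{eq:meanR}
 \EE\psi(u)=\tfrac12\EE\|V+uf\|_*^2-\tfrac12\EE\|V^u\|_*^2=\tfrac12u^2\capa(f).
\end{equation}
The nonnegative random measure $\psi''$ thus has expectation $\capa(f)\,\rd u$.

Let $\cR^u$ be the relaxation energy computed with $V^u$ in place of $V$. When $\nu^u$ is unique, we have $\psi'(u)=-\langle f,\nu^u\rangle$, and the change of variable $\nu\mapsto\nu+\nu^u$ gives
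\[
 \cR^u(sf)=\psi(u+s)-\psi(u)-s\psi'(u)\le|s|\,\psi''(I),
\]
where $I$ is the closed interval with endpoints $u$ and $u+s$.

Fix $S>0$. Let $B$ be the random set of those $u\in[0,S]$ for which $\cR^u(sf)>Ms^2$ for some $0<|s|\le S$. Almost surely, almost every point of $B$ lies in a nondegenerate interval $I\subset[-S,2S]$ with $\psi''(I)>M|I|$. The Hardy--Littlewood maximal inequality for measures gives $|B|\le CM^{-1}\psi''([-S,2S])$. We take expectations, and use that $\cR^u$ has the same law as $\cR$:
\[
 S\;\PP\big(\cR(sf)>Ms^2\text{ for some }|s|\le S\big)=\EE|B|\le3CS\,\frac{\capa(f)}M .
\]
It remains to divide by $S$ and let $S\to\infty$.
\end{proof}

\subsection{Soft electron--hole pairs}

The following proposition is the main estimate of the article. It states that, below the length $U$, pairs of zero energy are essentially as frequent as if the two grains were alone.

\begin{proposition}\label{prop:pairs}
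There is an absolute constant $\delta\in(0,1/10)$ such that, if $U_0$ is large enough, then for every finite $\Lambda$ and all $a,b\in\Lambda$ with $0<|a-b|\le\delta U$,
\[
 \sigma_{e_a-e_b}\ge\frac1{32\,U^2\,|a-b|}.
\]
\end{proposition}

\begin{proof}
The constants $C$ in this proof do not depend on $\delta$, which is chosen at the end. We require $U_0\ge10/\delta$, and set
\[
 \ell:=\delta U,\qquad w:=e_a-e_b,\qquad\beta:=G(a-b),\qquad U':=U+G(1)-\beta\ge U .
\]
By~\eqref{eq:short}, we have $\beta\ge1/(2|a-b|)\ge1/(2\ell)$.

\medskip
\noindent\underline{Step 1: Removing the two grains.}
Let $\Lambda':=\Lambda\setminus\{a,b\}$. We denote by $v',\cV',\cR',\Pi',\capa'$ the objects associated with $\Lambda'$, and by $\PP'$ the uniform probability on $\cV'$. All the previous lemmas apply to them. (If $\Lambda'$ is empty, we set $\cR'=0$ and $|\cV'|=1$.) Let $f_a$ and $f_b$ be the restrictions of $G(\cdot-a)$ and $G(\cdot-b)$ to $\Lambda'$.

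Write $V=(V_a,V_b,V')$. We decompose an arbitrary excitation as $m+\nu'$, with $m=m_ae_a+m_be_b$ and $\nu'\in\Z^{\Lambda'}$. Minimizing~\eqref{eq:add} over $\nu'$ shows that $V\in\cV$ if and only if
\begin{equation}\label{eq:cavity}
 V'\in\cV'\qquad\text{and}\qquad E_m\ge\cR'(m_af_a+m_bf_b)\quad\text{for all }(m_a,m_b)\in\Z^2 .
\end{equation}
Here $E_m$ depends only on $(V_a,V_b)$, and $\cR'$ only on $V'$.

\medskip
\noindent\underline{Step 2: A subset of the face $F_w$.}
The hyperplane $\{E_w=0\}$ is parametrized by $V'$ and $y\in\R$, through $V_a=y-U'/2$ and $V_b=y+U'/2$. On this hyperplane,
\[
 E_m=\frac{U'}2\big(m_a^2-m_a+m_b^2+m_b\big)+y(m_a+m_b)+\frac\beta2(m_a+m_b)^2 .
\]
Assume that $|y|\le\beta/4$. The last two terms then add up to at least $\beta(m_a+m_b)^2/4$. The first term vanishes for $m\in\{0,w,e_a,-e_b\}$, and is at least $U|m|^2/8$ for all other $m$. Indeed, $m_a^2-m_a\ge m_a^2/2$ if $m_a\notin\{0,1\}$, and $m_b^2+m_b\ge m_b^2/2$ if $m_b\notin\{0,-1\}$. If only one of these cases occurs, the square of the corresponding coordinate is at least $|m|^2/2$.

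Let $\mathcal A$ be the set of all $V'\in\cV'$ such that
\begin{align}
 &\cR'(sf_a)\le Us^2/16\quad\text{and}\quad\cR'(sf_b)\le Us^2/16\qquad\text{for all }s\in\R,\label{eq:A1}\\
 &\cR'(f_a)\le\beta/4\quad\text{and}\quad\cR'(-f_b)\le\beta/4,\label{eq:A2}\\
 &\cR'(f_a-f_b)=0.\label{eq:A3}
\end{align}
By convexity,~\eqref{eq:A1} implies
\[
 \cR'(m_af_a+m_bf_b)\le\frac U{16}(|m_a|+|m_b|)^2\le\frac U8|m|^2 .
\]
This gives the inequality in~\eqref{eq:cavity} for $m\notin\{0,w,e_a,-e_b\}$. Condition~\eqref{eq:A2} gives it for $m=e_a$ and $m=-e_b$, and~\eqref{eq:A3} gives it for $m=w$. Hence $F_w$ contains all points with $|y|\le\beta/4$ and $V'\in\mathcal A$.

The Lebesgue measure of $F_w$ in the coordinates $(y,V')$ is $|F_w|/|w|$. By the Hadamard--Fischer inequality, $\det v\le v_{aa}v_{bb}\det v'\le4U^2|\cV'|$. Therefore
\begin{equation}\label{eq:sigmaA}
 \sigma_w\ge\frac{(\beta/2)\,|\mathcal A|}{4U^2|\cV'|}\ge\frac{\PP'(\mathcal A)}{16\,U^2\,|a-b|}.
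\end{equation}
It remains to prove that $\PP'(\mathcal A)\ge1/2$.

\medskip
\noindent\underline{Step 3: Response to one charge.}
We treat $f_a$; the argument for $-f_b$ is the same. For $1\le\rho\le U$, let $f_a=f^<+f^>$ be the decomposition induced by $G=G_{<\rho}+G_{>\rho}$. Since $a\notin\Lambda'$, the bounds~\eqref{eq:split} and~\eqref{eq:cap1} give
\[
 \|f^<\|_1\le C\rho,\qquad\capa'(f^>)\le C/\rho .
\]

Taking $\rho=1$ and using $\capa'(f^<)\le2\|f^<\|_2^2/U$, we find $\capa'(f_a)\le C$. By Lemma~\ref{lem:maximal}, condition~\eqref{eq:A1} fails with probability at most $C/U\le C\delta$.

Next we take $\rho=\sqrt\delta\,U$. By convexity,
\[
 \cR'(f_a)\le\tfrac12\cR'(2f^<)+\tfrac12\cR'(2f^>).
\]
By Lemma~\ref{lem:norelax}, the first term vanishes outside an event of probability $C\rho/U=C\sqrt\delta$. By Lemma~\ref{lem:maximal} with $M=\beta/8$, the second term is at most $\beta/4$ outside an event of probability $C/(\rho\beta)\le C\ell/\rho=C\sqrt\delta$. So~\eqref{eq:A2} fails with probability at most $C\sqrt\delta$.

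\medskip
\noindent\underline{Step 4: Response to the pair.}
We place the origin at $a$, and set $f(x):=G(x)-G(x-b)$. By~\eqref{eq:grad} and $\theta(2k)\le4\theta(k)$,
\begin{equation}\label{eq:dipole}
 |\nabla^jf(x)|\le C\ell\,|x|^{-1-j}\,\theta(1/|x|)\qquad\text{for }|x|\ge2\ell,\ j=0,1 .
\end{equation}
Fix a smooth function $\chi:\R^2\to[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We decompose
\[
 f=f^{\rm in}+\sum_{s\in\{U,2U,4U,\dots\}}f^s,\qquad f^{\rm in}:=\chi\Big(\frac xU\Big)f,\qquad f^s:=\Big[\chi\Big(\frac x{2s}\Big)-\chi\Big(\frac xs\Big)\Big]f .
\]
Only finitely many terms are nonzero on $\Lambda'$.

By~\eqref{eq:short}, the sites of $\Lambda'$ with $|x|\le2\ell$ contribute at most $C\ell$ to $\|f^{\rm in}\|_1$. For $2\ell\le|x|\le2U$, we have $\theta(1/|x|)\le3/|x|$, hence $|f(x)|\le C\ell/|x|^2$. The first bound in~\eqref{eq:Pi} gives
\[
 \Pi'(f^{\rm in})\le C\,\frac\ell U\log\frac U\ell=C\delta\log(1/\delta).
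\]

The function $f^s$ is supported in $\{s\le|x|\le4s\}$, which contains at most $Cs^2$ sites. By~\eqref{eq:dipole}, we have $|f^s|+s|\nabla f^s|\le C\ell\,\theta(1/s)/s$ on $\R^2$. From~\eqref{eq:cap2} and the second bound in~\eqref{eq:Pi}, we deduce
\[
 \capa'(f^s)\le C\,\frac{\ell^2\,\theta(1/s)}{s^2},\qquad\Pi'(f^s)\le\frac{C\ell}{\sqrt U}\,\theta(1/s)^{1/2}.
\]
We sum over $s$ with~\eqref{eq:thetasum}, and find $\sum_s\Pi'(f^s)\le C\ell/U=C\delta$. Since $\Pi'$ is a seminorm, Lemma~\ref{lem:norelax} shows that~\eqref{eq:A3} fails with probability at most $C\delta\log(1/\delta)$.

\medskip
\noindent\underline{Step 5: Conclusion.}
Altogether, $\PP'(\mathcal A)\ge1-C\sqrt\delta$. We fix $\delta$ so that this is at least $1/2$, and insert it in~\eqref{eq:sigmaA}.
\end{proof}

\section{The density of states near the Fermi level}\label{sec:dos}

We can now state and prove our main result. Recall that $r_0=\kappa h$.

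\begin{theorem}\label{th:main}
There are absolute constants $c_0,C_0,U_0>0$ such that the following holds under~\eqref{eq:H}. Let $\Lambda\subset\Z^2$ be finite, let $i\in\Lambda$, and let $D$ be the distance from $i$ to $\Z^2\setminus\Lambda$. For $t\ge0$, set $\tau:=t+L^{-2}+D^{-2}$. Then
\begin{equation}\label{eq:main}
 \boxed{\ \int_0^tg_i(E)\,\rd E\le\big(C_0\,r_0^2\,\tau\big)^{c_0\kappa}.\ }
\end{equation}
If $\tau\le1$, we also have the pointwise bound
\begin{equation}\label{eq:main2}
 g_i(t)\le(3C_0r_0^2)^{c_0\kappa}\,\tau^{c_0\kappa-1}.
\end{equation}
\end{theorem}

\begin{proof}
We assume that $L<\infty$ in the first four steps. Set $R:=\tau^{-1/2}/128$ and $C_0:=512^2$. If $R<4r_0$, the right side of~\eqref{eq:main} is larger than $1$, so we may assume that $R\ge4r_0$.

\medskip
\noindent\underline{Step 1: A family of pairs attracted by an electron at $i$.}
Let $\ell:=\delta U$ be as in Proposition~\ref{prop:pairs}, so that $10\le\ell\le r_0$. Consider the sector $\Sigma:=\{x\in\Z^2:0\le x_2\le x_1\}$, and the family $\cW$ of the pairs
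\[
 w=e_{i+x+y}-e_{i+x},\qquad x,y\in\Sigma,\qquad r_0\le|x|\le R,\qquad\ell/2\le|y|\le\ell .
\]
Distinct $(x,y)$ give pairwise linearly independent vectors $w$. Since $|x+y|\le2R\le\min\{L,D\}/64$, all these sites belong to $\Lambda$, and~\eqref{eq:far} holds between $|x|$ and $|x+y|$. The angle between $x$ and $y$ is at most $\pi/4$, so $|x|+\ell/4\le|x+y|\le2|x|$. Hence
\begin{equation}\label{eq:J}
 J_w:=-\langle e_i,vw\rangle=G(x)-G(x+y)\ge\frac{\kappa\ell}{1600\,|x|^2}.
\end{equation}
By the choice of $R$, this implies $J_w\ge2t$.

\medskip
\noindent\underline{Step 2: Stability of the ground state.}
By~\eqref{eq:add}, we have $0\le E_{e_i+w}=E_{e_i}+E_w-J_w$. On the event $\{E_{e_i}\le t\}$, all pairs $w\in\cW$ therefore satisfy $E_w\ge J_w/2$. Setting
\[
 P(\lambda):=\PP\big(E_w\ge\lambda J_w/2\ \text{ for all }w\in\cW\big),\qquad0\le\lambda\le1,
\]
we obtain $\PP(E_{e_i}\le t)\le P(1)$.

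\medskip
\noindent\underline{Step 3: Log-concavity.}
By Lemma~\ref{lem:voronoi}, $P(\lambda)=|\cV_\lambda|/|\cV|$, where $\cV_\lambda$ is the convex subset of $\cV$ defined by the inequalities $E_w\ge\lambda J_w/2$. We have $\cV_0=\cV$. As the functions $E_w$ are affine, $(1-\lambda)\cV_0+\lambda\cV_1\subset\cV_\lambda$. The Brunn--Minkowski inequality $|(1-\lambda)X+\lambda Y|\ge|X|^{1-\lambda}|Y|^\lambda$ then yields
\[
 P(1)\le P(\lambda)^{1/\lambda}\qquad\text{for }0<\lambda\le1.
\]
We let $\lambda\to0$, with $\Lambda$ fixed. The event $\{E_w<\lambda J_w/2\}$ has probability $\lambda\sigma_wJ_w/2+o(\lambda)$. The intersection of two such events has probability $O(\lambda^2)$, because it is contained in two transversal slabs of width $O(\lambda)$. By inclusion--exclusion, $P(\lambda)=1-\frac\lambda2\sum_w\sigma_wJ_w+o(\lambda)$. We conclude that
\begin{equation}\label{eq:exp}
 \PP(E_{e_i}\le t)\le\exp\Big(-\frac12\sum_{w\in\cW}\sigma_wJ_w\Big).
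\end{equation}

\medskip
\noindent\underline{Step 4: Summation over the pairs.}
Proposition~\ref{prop:pairs} gives $\sigma_w\ge1/(32U^2\ell)$, and there are at least $c\ell^2$ admissible vectors $y$. With~\eqref{eq:J} and $R\ge4r_0$, we find
\[
 \frac12\sum_{w\in\cW}\sigma_wJ_w\ge c\,\kappa\,\frac{\ell^2}{U^2}\sum_{\substack{x\in\Sigma\\ r_0\le|x|\le R}}\frac1{|x|^2}\ge2c_0\,\kappa\log\frac R{r_0}.
\]
The constant $c_0>0$ is absolute, because $\ell/U=\delta$. Inserting this in~\eqref{eq:exp} proves~\eqref{eq:main} for $L<\infty$.

\medskip
\noindent\underline{Step 5: Removing the electrodes.}
For fixed $\Lambda$, the matrix $v$ converges as $L\to\infty$, and its limit is still bounded below by $U/2$. For almost every $q$, the limiting energy has a unique minimizer, which is then the minimizer for all large $L$. So $E_{e_i}$ converges almost surely. Lemma~\ref{lem:voronoi} holds for every positive definite matrix, so the limiting law has no atoms. Hence~\eqref{eq:main} extends to $L=\infty$.

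\medskip
\noindent\underline{Step 6: The pointwise bound.}
If $\tau\le1$, then $t\le\tau\le2\tau\le v_{ii}/2$. As $g_i$ is nondecreasing on $[0,v_{ii}/2]$, we have $g_i(t)\le\tau^{-1}\int_0^{2\tau}g_i$. We apply~\eqref{eq:main} with $2\tau$ in place of $t$, and use $2\tau+L^{-2}+D^{-2}\le3\tau$. This gives~\eqref{eq:main2}.
\end{proof}

To describe the thermodynamic limit, let $g_0^N$ be the density at the origin for $\Lambda=\Z^2\cap[-N,N]^2$, and set $g(E):=\limsup_{N\to\infty}g_0^N(|E|)$. Letting $D\to\infty$ in~\eqref{eq:main2} proves~\eqref{eq:intro}, and in particular the following statement.

\begin{corollary}\label{cor:main}
Let $p>1$ and $\kappa\ge\max\{1,(p+1)/c_0\}$, and let $U$ and $h$ satisfy~\eqref{eq:H}. There is a constant $K$, depending only on $\kappa$ and $h$, such that
\begin{enumerate}
 \item without electrodes, $g(E)\le K|E|^p$ for all $|E|\le1/2$;
 \item with electrodes a distance $L\ge4h$ apart, $g(0)\le KL^{-2p}$.
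\end{enumerate}
In particular, the linear law~\eqref{eq:ES} is false for these arrays, and $Lg(0)\to0$ as $L\to\infty$.
\end{corollary}

\begin{remark}[Other dielectric profiles]
Let $\epsilon$ be any measurable function with $1\le\epsilon\le\kappa$, equal to $\kappa$ for $|z|<h$ and to $1$ for $|z|>h'$, where $h\le h'\le L/4$. The expansion~\eqref{eq:Yukawa} still holds. The formula
\[
 \widehat G(k)=4\pi\kappa\sup_{u\in H^1_0(-L/2,L/2)}\Big\{2u(0)-\int\epsilon\,(u'^2+k^2u^2)\Big\}
\]
shows that $\theta$ decreases when $\epsilon$ increases. Comparison with the step profiles of half-widths $h$ and $h'$ gives Lemma~\ref{lem:theta} with $r_0=\kappa h'$. The rest of the proof is unchanged, so Theorem~\ref{th:main} holds with this value of $r_0$.
\end{remark}

\begin{remark}[What remains open]
The constant $c_0$ produced by the proof is small, so Theorem~\ref{th:main} does not decide whether~\eqref{eq:ES} holds for $\kappa=1$. We prove no lower bound on $g$. Finally, $g$ describes the addition of an electron while the other charges are frozen. The theorem does not exclude that charges dressed by a cloud of pairs saturate the Efros--Shklovskii bound, a conjecture discussed in~\cite{MW15}. Indeed, by~\eqref{eq:meanR}, the array responds on average to every external potential exactly as it would if charge were not quantized.
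\end{remark}

\end{document}
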